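\documentclass[12pt]{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\mathbf{R}}
\newcommand{\K}{\mathcal K}
\newcommand{\Azero}{{\bf (A0)}}
\newcommand{\Aone}{{\bf (A1)}}
\newcommand{\Atwo}{{\bf (A2)}}
\newcommand{\Athreew}{{\bf (A3w)}}
\newcommand{\Athrees}{{\bf (A3s)}}
\newcommand{\CCs}{{\bf (B3s)}}
\begin{document}

\title[Rigidity of the MTW condition for mechanical actions]
{Rigidity of the Ma-Trudinger-Wang condition for natural mechanical actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and McCann showed that the least action of a harmonic oscillator has zero cross-curvature, and that certain small potentials yield the strong Ma-Trudinger-Wang condition \Athrees\ on bounded sets. We prove a converse to the first result and a global, non-perturbative counterpart of the second. Let $n\geq2$, and let the potential be bounded above and of at most quadratic growth. If the action over a single time interval is smooth and satisfies \Athreew\ on $\Real^n\times\Real^n$, then the potential is a quadratic polynomial. On the other hand, a sextic anharmonic oscillator has positive cross-curvature on all of $\Real^n\times\Real^n$ at every large time. Among concave potentials, an integral test gives the exact growth at which rigidity ends.
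\end{abstract}

\maketitle

\section{Introduction}

Given probability measures $\mu,\nu$ on $\Real^n$ and a cost $c$, Monge's problem asks for a map $\varphi$ which carries $\mu$ onto $\nu$ and makes
\[
\int c(x,\varphi(x))\,d\mu(x)
\]
as small as possible. The smoothness of this map is governed by a fourth order quantity due to Ma, Trudinger and Wang \cite{MaTrWa,TrWa}, called the MTW curvature or cross-curvature \cite{KiMc}. Loeper \cite{Lo} proved that the associated sign condition \Athreew\ is necessary for optimal maps between smooth densities to be continuous. Definitions are collected in Section \ref{background}.

This paper concerns the costs
\begin{equation}\label{cost}
c_T(x,y)=\inf\Big\{\int_0^T\Big[\frac12|\dot\gamma|^2-V(\gamma)\Big]dt\ \Big|\ \gamma(0)=x,\ \gamma(T)=y\Big\}.
\end{equation}
Throughout, the potential $V:\Real^n\to\Real$ is smooth and bounded above. We call it \emph{quadratic} if it is a polynomial of degree at most two.

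Lee and McCann \cite{LeMc} found two kinds of examples. Quadratic potentials have zero cross-curvature; see \cite{HiPoRi,RiSc} for related linear-quadratic control costs. Next, a potential $\eps V$ gives \Athrees\ on a bounded set when $\eps$ is small and $V$ satisfies a fourth order inequality along the relevant line segments. They observed that their radial criterion cannot hold everywhere for a potential which is bounded above. Lee \cite{Le} later computed the curvature at a maximum point of $V$, which gives a pointwise necessary condition. To our knowledge it has remained unknown whether any non-quadratic potential on $\Real^n$, $n\geq2$, satisfies \Athreew\ globally. The answer depends on the growth of $V$.

\begin{thm}[Only the harmonic oscillator is \Athreew]\label{rigid}
Let $n\geq2$ and $T>0$, and assume that $-C(1+|x|^2)\leq V(x)\leq C$ for some constant $C$. Then $c_T$ satisfies \Azero\ and \Athreew\ on $\Real^n\times\Real^n$ if and only if $V$ is quadratic.
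\end{thm}

The ``if'' part is \cite[Theorem 4.1]{LeMc}, after a translation. In the converse, a single value of $T$ is used and no bound is imposed on the derivatives of $V$. The mechanical origin of the cost matters, since \cite{MaTrWa} contains other costs on $\Real^n\times\Real^n$ which satisfy \Athreew\ with non-zero curvature.

The next theorem allows faster growth, and in two of its cases a cut locus. We say that the flow is \emph{complete} if all solutions of $\ddot\gamma=-\nabla V(\gamma)$ exist for all time. Loeper's property is the global form of \Athreew, and it makes sense for costs which are not smooth.

\begin{thm}[Rigidity without the growth bound]\label{rigidmore}
Let $n\geq2$. Each of the following assumptions implies that $V$ is quadratic.
\begin{enumerate}
\item The flow is complete, $V$ is the sum of a concave function and a bounded function, and $c_T$ has Loeper's property for some $T>0$.
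\item The flow is complete, and on $\Real^n\times\Real^n$ the cost $c_T$ satisfies \Azero\ and \Athreew, while $c_{T'}$ satisfies \Azero\ for some $T'>T$.
\item For each $x$ there are arbitrarily small $T>0$ such that $c_T$ satisfies \Athreew\ at the point $(x,x)$.
\end{enumerate}
\end{thm}

For instance, by (1) no bounded non-constant potential has Loeper's property at any time. It is natural to expect that the growth and completeness assumptions are artifacts, and that \Athreew\ at one time always forces $V$ to be quadratic. This is false.

\begin{thm}[Global examples and the exact threshold]\label{examples}
Let $n\geq2$.
\begin{enumerate}
\item Let $a>0$, $5b\geq6a^2$ and
\[
V(x)=-\tfrac12|x|^2+a|x|^4-b|x|^6.
\]
For all large $T$, the cost $c_T$ satisfies \Azero, \Aone, \Atwo\ and \CCs, hence \Athrees, on all of $\Real^n\times\Real^n$. It also has Loeper's property.
\item Let $T>0$ and let $g:[0,\infty)\to[1,\infty)$ be non-decreasing. There is a concave, non-quadratic potential $V\geq-g(|x|)^2$ for which $c_T$ satisfies \Azero\ and \Athreew\ on $\Real^n\times\Real^n$ if and only if
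\[
\int_0^\infty\frac{dr}{g(r)}<\infty.
\]
In that case $V$ can be chosen so that \CCs\ holds everywhere.
\end{enumerate}
\end{thm}

Thus Theorem \ref{rigid} fails if $|x|^2$ is replaced by $|x|^2\log^{2+\delta}(e+|x|)$ for any $\delta>0$. In contrast with \cite[Theorems 1.2 and 6.1]{LeMc}, these examples involve no small coupling constant and no restriction to a bounded set. The sign of their curvature is decided by the quartic term of $V$ at a single point.

Two questions are left open. We do not know whether completeness and Loeper's property at one time are enough for rigidity without any further assumption. Nor do we know whether, in Theorem \ref{rigidmore}(1), it suffices to assume \Athreew\ away from the cut locus. For the squared distance on a compact manifold, the passage from the local to the global condition was recently obtained in \cite{OA}. That argument rescales time, which changes the potential in our setting, and we do not use it.

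\section{Background: Cross-curvature and Loeper's Property}\label{background}

In this section, we fix notation, following \cite{KiMc,LeMc}. The standard facts about \eqref{cost} which we use are gathered in the Appendix. Write $c=c_T$. Condition \Azero\ means that $c$ is $C^4$, condition \Aone\ that $y\mapsto\nabla_xc(x,y)$ is injective, and condition \Atwo\ that its differential is invertible. For the costs \eqref{cost}, the last two follow from the first by Theorem \ref{basic}.

\begin{defn}[Cross-curvature]
Let $y_s$ be the curve with $y_0=y$ and $-\nabla_xc(x,y_s)=-\nabla_xc(x,y)+sw$. The cross-curvature at $(x,y)$ is
\[
\mathcal C(u,w)=-\frac32\,\partial_s^2\partial_t^2\,c(x+tu,y_s)\Big|_{s=t=0}.
\]
We say that \Athreew\ holds if $\mathcal C(u,w)\geq0$ whenever $u\cdot w=0$. Condition \Athrees\ asks for strict inequality when moreover $u,w\neq0$. Condition \CCs\ asks that $\mathcal C(u,w)>0$ for all $u,w\neq0$.
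\end{defn}

These conditions are unaffected by separate changes of coordinates in $x$ and $y$, by multiplying $c$ by a positive constant, and by adding functions of $x$ alone or $y$ alone \cite{Lo,KiMc}.

Let $Y_x(p)=\gamma(T)$, where $\ddot\gamma=-\nabla V(\gamma)$, $\gamma(0)=x$ and $\dot\gamma(0)=p$. Let $\K_x$ be the set of $p$ for which $\gamma$ exists on $[0,T]$ and is a path of least action. For $p\in\K_x$, Loeper's ``mountain'' is the function
\[
m_{x,p}(z)=c(x,Y_x(p))-c(z,Y_x(p)).
\]

\begin{defn}[Loeper's property]
The cost has Loeper's property if, for all $x$ and $z$, the set $\K_x$ is convex and $p\mapsto m_{x,p}(z)$ is quasi-convex on $\K_x$, that is, has convex sublevel sets.
\end{defn}

We use Loeper's maximum principle \cite{Lo} in the following form; see \cite[Theorem 4.10]{KiMc} and \cite[Chapter 12]{Vi}.

\begin{thm}[Maximum principle]\label{LMP}
Let $c\in C^4(\Real^n\times\Real^n)$ be symmetric and satisfy \Athreew. Assume that, for each $x$, the map $y\mapsto-\nabla_xc(x,y)$ is a diffeomorphism onto a convex set, and call its inverse $Y_x$. Then $p\mapsto m_{x,p}(z)$ is quasi-convex for all $x,z$.
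\end{thm}

Together with Theorem \ref{basic}, this shows that if the flow is complete and \Azero, \Athreew\ hold everywhere, then $\K_x=\Real^n$ and $c$ has Loeper's property.

\begin{lem}[Nearly bilinear costs]\label{nearly}
Let $B(\xi,\eta)$ have bounded derivatives up to order four on an open set. Suppose that $\nabla_\xi b_\eps=\eta+\eps\nabla_\xi B+o(\eps)$ in $C^3$ as $\eps\to0$. Then the cost $-b_\eps$ has cross-curvature
\[
\tfrac32\,\eps\,(u\cdot\nabla_\xi)^2(w\cdot\nabla_\eta)^2B+o(\eps)|u|^2|w|^2.
\]
\end{lem}

\begin{proof}
Let $|u|=|w|=1$. The curve defined by $\nabla_\xi b_\eps(\xi,\eta_s)=p+sw$ has velocity $w+O(\eps)$ and acceleration $O(\eps)$. Also $(u\cdot\nabla_\xi)^2b_\eps=\eps(u\cdot\nabla_\xi)^2B+o(\eps)$ in $C^2$. Differentiate this twice along $\eta_s$.
\end{proof}

\section{Free Directions}\label{S:free}

In this section, we reduce rigidity to a monotonicity property of the mountains. The flow is assumed complete and $n\geq2$. Hence $\K_x$ is closed, and $m_{x,p}(z)$ is continuous in $(p,z)$.

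\begin{defn}[Free direction]
A vector $w$ is free at $x$ if, for all $p\in\K_x$ and $s\geq0$, we have $p+sw\in\K_x$ and
\[
m_{x,p+sw}(z)\leq m_{x,p}(z)\qquad\text{whenever }w\cdot(z-x)\leq0.
\]
It is free if it is free at every point.
\end{defn}

By continuity it is enough to test points with $w\cdot(z-x)<0$. It follows that the free vectors form a closed cone.

\begin{lem}[A criterion for freeness]\label{criterion}
Assume Loeper's property, and fix $x$ and a unit vector $w$. Suppose that for each $z$ with $w\cdot(z-x)<0$ there are $p_j\in\K_x$ with $|p_j|\to\infty$, $p_j/|p_j|\to w$ and $m_{x,p_j}(z)\to-\infty$. Then $w$ is free at $x$.
\end{lem}

\begin{proof}
For large $j$, the point $p+s(p_j-p)/|p_j|$ lies on the segment $[p,p_j]\subset\K_x$. Its mountain at $z$ is at most $\max\{m_{x,p}(z),m_{x,p_j}(z)\}=m_{x,p}(z)$. Let $j\to\infty$.
\end{proof}

\begin{thm}[Free directions characterize the oscillator]\label{allfree}
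If every vector is free, then $V$ is quadratic.
\end{thm}

\begin{proof}
We have $\K_x=\Real^n$. Using both $p-p'$ and $p'-p$, we see that $m_{x,p}(z)=m_{x,p'}(z)$ whenever $(p-p')\cdot(z-x)=0$.

Fix $y\neq y'$ and put $D=c(\cdot,y)-c(\cdot,y')$. If $Y_x(p)=y$ and $Y_x(p')=y'$, then $D$ is constant on the hyperplane $x+(p-p')^\perp$. The function $D$ is not constant. Otherwise, at a point $x$ where $c(\cdot,y)$ is differentiable, we would get $p=p'$ and so $y=y'$. Two hyperplanes on which $D$ takes different values are disjoint, hence parallel. Since $D$ takes at least two values, all of these hyperplanes are parallel. Thus
\begin{equation}\label{direction}
\text{the line spanned by $p-p'$ depends only on $y$ and $y'$.}
\end{equation}

Suppose that $Y_x(p_1)=Y_x(p_2)=y$ with $p_1\neq p_2$. The set $Y_x^{-1}(y)$ is bounded, so we can choose $p'$ outside it and off the line through $p_1,p_2$. This contradicts \eqref{direction}. Hence $Y_x$ has an inverse $p(x,\cdot)$. The map $p(\cdot,\cdot)$ is locally bounded with closed graph, so it is continuous. Therefore $c(\cdot,y)$ is $C^1$, with gradient $-p(\cdot,y)$.

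By \eqref{direction}, the bijection $p(0,y)\mapsto p(x,y)$ preserves the direction of every difference. Comparing the three sides of a triangle shows that it multiplies all differences by one scalar:
\[
p(x,y)-p(x,y')=\lambda(x)\,v,\qquad v=p(0,y)-p(0,y').
\]
The left side is $-\nabla D(x)$, and $D(x)$ depends only on $v\cdot x$. So $\lambda$ is constant on the hyperplanes orthogonal to $v$. As $v\neq0$ is arbitrary and $n\geq2$, we get $\lambda\equiv\lambda(0)=1$. Integrating in $x$ gives
\[
c(x,y)=c(x,0)+c(0,y)-c(0,0)-x\cdot B(y),
\]
where $B(y)=p(0,y)-p(0,0)$. The symmetry of $c$ yields $x\cdot B(y)=y\cdot B(x)$. So $B$ is a symmetric linear map, and it is invertible because $p(0,\cdot)$ is a bijection.

We now have $p(x,y)=\beta(x)+By$, where $\beta(x)=-BY_x(0)$ is smooth. The path from $x$ to $y$ ends with velocity $-p(y,x)$, so conservation of energy reads
\[
\tfrac12|\beta(x)+By|^2+V(x)=\tfrac12|\beta(y)+Bx|^2+V(y).
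\]
One derivative in $x$ and one in $y$ give $D\beta(x)^TB=B\,D\beta(y)$ for all $x,y$. Hence $\beta$ is affine. Setting $y=0$ in the energy identity shows that $V$ is quadratic.
\end{proof}

Free directions will come from fast paths, which are nearly straight while they cross a bounded set. Below, $o(|p|)$ denotes a quantity which, for every $\eta>0$, is bounded in absolute value by $\eta|p|+C_\eta$.

\begin{lem}[Fast paths]\label{fast}
For fixed $x,z$ and all $p\in\K_x$,
\[
m_{x,p}(z)\geq p\cdot(z-x)-o(|p|).
\]
\end{lem}

\begin{proof}
Only large $|p|$ needs attention. Fix $R>0$ and put $\delta=R/|p|$. For $|t|\leq\delta$, the trajectory $\gamma$ with initial data $(x,p)$ stays within distance $R+1$ of $x$, and $\dot\gamma=p+O(1/|p|)$. The path $\gamma(t)+(1-t/\delta)_+(z-x)$ joins $z$ to $Y_x(p)$. Its action exceeds that of $\gamma$ by
\[
-p\cdot(z-x)+\frac{|p|\,|z-x|^2}{2R}+O(1/|p|).
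\]
Since $R$ is arbitrary, the claim follows.
\end{proof}

\section{Potentials of Quadratic Growth}

In this section, we prove Theorem \ref{rigid}. The inequality opposite to Lemma \ref{fast} is not available directly, because a fast path could be close to a conjugate point at time $T$. We replace it by a convex body of velocities which is seen identically from every base point.

\begin{proof}[Proof of Theorem \ref{rigid}]
By Theorems \ref{basic} and \ref{LMP}, the flow is complete, $\K_x=\Real^n$, Loeper's property holds, and the estimates \eqref{growth} are available. Put $p(x,y)=-\nabla_xc(x,y)$. We show that every vector is free.

Fix a non-principal ultrafilter on the positive integers. In this proof $\lim$ denotes the limit along it, which exists for every bounded sequence. All sequences $p_k$ and $y_k$ are $O(k)$.

\smallskip\noindent\emph{Step 1: a convex set of velocities.} Let
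\[
\Phi_k(x,y)=k^{-2}\sup_{|\zeta|\leq k}\,[c(x,y)-c(\zeta,y)].
\]
The function $p\mapsto\Phi_k(x,Y_x(p))$ is quasi-convex, being a supremum of quasi-convex functions. By \eqref{growth}, at points of size $O(k)$,
\begin{equation}\label{lip}
|\Phi_k(x,y)-\Phi_k(x',y')|=O(k^{-1})\,(|x-x'|+|y-y'|).
\end{equation}
Let $S(x)$ be the set of $a\in\Real^n$ for which some sequence $p_k$ satisfies $\lim p_k/k=a$ and
\begin{equation}\label{level}
\lim\Phi_k(x,Y_x(p_k))\leq1.
\end{equation}
This set is convex. If $a$ is an interior point, then \eqref{level} holds for \emph{every} sequence with $\lim p_k/k=a$. Indeed, enclose $a$ in the interior of a simplex with vertices in $S(x)$. For a set of $k$ in the ultrafilter, $p_k$ then lies in the convex hull of the sequences representing the vertices.

We claim that $B_r(0)\subset S(x)\subset B_R(0)$, with $r,R>0$ independent of $x$. By \eqref{growth}, the left side of \eqref{level} is at most $C|a|^2$, which gives $r$. Now let $|a|$ be large, put $\delta=1/(4|a|)<T$, and let $\gamma$ have initial data $(x,p_k)$. By conservation of energy, $|\dot\gamma|\leq2|p_k|$ as long as $|\gamma|\leq k$. So $\zeta=\gamma(\delta)$ satisfies $|\zeta|\leq k$ for a set of $k$ in the ultrafilter. The path which waits at $\zeta$ until time $\delta$ and then follows $\gamma$ shows that
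\[
c(x,\gamma(T))-c(\zeta,\gamma(T))\geq\delta\big(\tfrac12|p_k|^2+V(x)-2\sup V+V(\zeta)\big).
\]
The left side of \eqref{level} is therefore at least $(|a|^2/2-C)/(4|a|)$, which gives $R$.

\smallskip\noindent\emph{Step 2: independence of the base point.} We first show that
\begin{equation}\label{shift}
a\in\operatorname{int}S(x)\quad\Longrightarrow\quad a\in S(x+\sigma a)\quad\text{for all }\sigma\in\Real.
\end{equation}
For $\sigma\neq0$, let $\gamma_k$ be a trajectory with $\gamma_k(0)=x$ and $\gamma_k(\sigma/k)=x+\sigma a$ which has least action between these two times. There it has bounded length, hence bounded acceleration, so its velocity is $ka+O(1/k)$. By Step 1, $\lim\Phi_k(x,\gamma_k(T))\leq1$. By \eqref{growth}, $\gamma_k(T+\sigma/k)-\gamma_k(T)$ is bounded. Hence \eqref{lip} gives $\lim\Phi_k(x+\sigma a,\gamma_k(T+\sigma/k))\leq1$, which proves \eqref{shift}.

Now take $a\in\operatorname{int}S(x)$, any point $x'$, and $0<\theta<1$. Put $z=x+\sigma a$ and $a'=(z-x')/\sigma$, so that $a'\to a$ as $\sigma\to\infty$. The convex set $S(z)$ contains $a$ and $B_r(0)$, hence the ball $B_{(1-\theta)r}(\theta a)$. For large $\sigma$, the vector $\theta a'$ is thus interior to $S(z)$. Applying \eqref{shift} from $z$ back to $x'$ gives $\theta a'\in S(x')$. Letting $\sigma\to\infty$ and $\theta\to1$, we find that $a\in\overline{S(x')}$. So all the sets $S(x)$ have the same closure $S$ and the same interior.

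\smallskip\noindent\emph{Step 3: limits of mountains.} Given a base point $x$ and a sequence $y_k$, put
\[
f(z)=\lim\frac{c(x,y_k)-c(z,y_k)}k,\qquad b(z)=\lim\frac{p(z,y_k)}k.
\]
Lemma \ref{fast} gives
\begin{equation}\label{subgrad}
f(z')\geq f(z)+b(z)\cdot(z'-z)\qquad\text{for all }z,z'.
\end{equation}
Since $f(x)=0$, it follows that
\begin{equation}\label{sandwich}
b(x)\cdot(z-x)\leq f(z)\leq b(z)\cdot(z-x).
\end{equation}
If $b(x)\in\operatorname{int}S$, then $\lim\Phi_k(z,y_k)=\lim\Phi_k(x,y_k)\leq1$ by \eqref{lip} and Step 1. Therefore
\begin{equation}\label{trap}
b(x)\in\operatorname{int}S\quad\Longrightarrow\quad b(z)\in S\quad\text{for all }z.
\end{equation}
Say that a compact convex set $K$ \emph{traps} a vector $a'$ if, for every base point $x$, some sequence $y_k$ has $b(x)=a'$ and $b(z)\in K$ for all $z$. By \eqref{trap}, $S$ traps all its interior points.

\smallskip\noindent\emph{Step 4: exposed points are free.} Let $a\neq0$ be an exposed point of $K$ which is a limit of vectors trapped by $K$. We claim that $a$ is free.

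Choose $e$ such that $a$ is the only maximizer over $K$ of the scalar product with $e$. The support function $h_K$ is then differentiable at $e$, with gradient $a$. Fix $x$, and trap a vector $a'$ from the distant base point $x-\sigma e$. By \eqref{sandwich} at that base point,
\[
\begin{split}
f(z)-f(x)&\leq h_K(\sigma e+z-x)-\sigma\,a'\cdot e\\
&\leq a\cdot(z-x)+o(1)+\sigma|e||a-a'|.
\end{split}
\]
Here $o(1)\to0$ as $\sigma\to\infty$, locally uniformly in $z$. Taking $\sigma$ large and then $a'$ near $a$ makes the error as small as we wish on any given ball. By \eqref{subgrad}, $b(x)$ is then as close to $a$ as we wish. If $a\cdot(z-x)<0$, we also get $f(z)-f(x)<\frac12a\cdot(z-x)$. Choosing large indices $k$ in successively better approximations produces the velocities $p_j=p(x,y_k)$ required by Lemma \ref{criterion}. The claim follows.

In particular, the exposed points of $S$ are free. By Straszewicz's theorem, $S$ is the closed convex hull of these points. Since $0\in\operatorname{int}S$, the free vectors lie in no half-space bounded by a hyperplane through the origin.

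\smallskip\noindent\emph{Step 5: the cone of free vectors is convex.} Let $w_1,w_2$ be free and linearly independent, scaled to lie on $\partial S$. Let $K=[0,1]w_1+[0,1]w_2$ and $0<\theta<1$. We show that $K$ traps $\theta(w_1+w_2)$.

Fix $x$ and put $H_i=\{z\mid w_i\cdot(z-x)\leq0\}$. Let $f_1,b_1$ be the limits of Step 3 for $y_k=Y_x(k\theta w_1)$, and let $f,b$ be those for $y_k=Y_x(k\theta(w_1+w_2))$. Since $w_1$ is free, $m_{x,k\theta w_1}\leq m_{x,0}$ on $H_1$, so $f_1\leq0$ there. By \eqref{subgrad}, each $b_1(z)$ is a non-negative multiple of $w_1$. By \eqref{trap}, it lies in $[0,1]w_1$. Thus \eqref{sandwich} gives $f_1(z)\leq(w_1\cdot(z-x))_+$.

Since $w_2$ is free, $f\leq f_1$ on $H_2$. Insert this in \eqref{subgrad} and let $z'$ tend to infinity along rays in $H_2$. We obtain
\[
b(z)\cdot\zeta\leq(w_1\cdot\zeta)_+\qquad\text{whenever }w_2\cdot\zeta\leq0.
\]
This says that $b(z)\in[0,1]w_1+[0,\infty)w_2$. Exchanging the two indices, we conclude that $b(z)\in K$.

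By Step 4, the vertex $w_1+w_2$ is free. So strictly between any two independent free directions there is a third. As the cone of free vectors is closed, it contains the whole arc between them, and is therefore convex. A convex cone which lies in no half-space is $\Real^n$. Theorem \ref{allfree} completes the proof.
\end{proof}

\section{Complete Flows and the Cut Locus}

In this section, we prove the first two cases of Theorem \ref{rigidmore}. Here Lemma \ref{fast} can be reversed. The main remaining task is to exclude a cut locus, which we do by reflecting paths in time.

\begin{lem}[Mountains are asymptotically affine]\label{affine}
Under assumption (1) or (2) of Theorem \ref{rigidmore}, for fixed $x,z$ and $p\in\K_x$,
\[
m_{x,p}(z)=p\cdot(z-x)+o(|p|).
\]
\end{lem}

\begin{proof}
In case (1), $c$ is within a bounded distance of the cost of a concave potential. That cost is convex, because its action is a convex functional of the path. Hence $m_{x,p}(z)+m_{x,p}(2x-z)\leq C$. Now apply Lemma \ref{fast} at both $z$ and $2x-z$.

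In case (2), every trajectory has least action on intervals of length at most $T'$, by Theorem \ref{basic}. With $\gamma$ and $\delta=R/|p|<T'-T$ as in Lemma \ref{fast}, the path $\gamma$ is thus minimizing on $[-\delta,T]$. Compare it with the path which follows $\gamma(t)+(1+t/\delta)(z-x)$ on $[-\delta,0]$ and then goes optimally from $z$ to $\gamma(T)$. This gives
\[
m_{x,p}(z)\leq p\cdot(z-x)+\frac{|p|\,|z-x|^2}{2R}+O(1/|p|),
\]
and $R$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidmore}, cases (1) and (2)]
Loeper's property holds in both cases. By Lemmas \ref{criterion} and \ref{affine}, every recession direction of the closed convex set $\K_x$ is free at $x$. By Theorem \ref{allfree}, it remains to prove that $\K_x=\Real^n$.

Suppose not. Then there is $e\neq0$ such that $e\cdot p$ is bounded above on $\K_x$. Put $z_k=x+ke$, and choose $q_k\in\K_x$ with $Y_x(q_k)=z_k$. Completeness forces $|q_k|\to\infty$. Along a subsequence, $q_k/|q_k|$ converges to a recession direction $w$, and $w\cdot e\leq0$.

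Choose $p_0\in\K_x$ with $Y_x(p_0)=x$, and put $y_s=Y_x(p_0+sw)$ for $s\geq0$. The function
\[
\Delta(y,z)=c(x,y)+c(x,z)-c(y,z)-c(x,x)
\]
is symmetric and satisfies $\Delta(Y_x(p),z)=m_{x,p}(z)-m_{x,p_0}(z)$. Since $w$ is free at $x$, we have $\Delta(y_s,z_k)\leq0$. By symmetry, the quasi-convex function $p\mapsto\Delta(Y_x(p),y_s)$ is non-positive at $q_k$. It vanishes at $p_0$, so it is non-positive on $[p_0,q_k]$. Passing to the limit, it is non-positive at $p_0+sw$. In other words,
\begin{equation}\label{reflect}
2c(x,y_s)\leq c(x,x)+c(y_s,y_s).
\end{equation}

Let $\gamma$ be the trajectory with initial data $(x,p_0+sw)$. Running its first half forward and then backward gives a loop at $x$ of duration $T$. Its second half gives a loop at $y_s$ in the same way. The two actions add up to $2c(x,y_s)$, so by \eqref{reflect} both loops have least action. They are therefore $C^1$, and $\dot\gamma(T/2)=0$. Conservation of energy now gives
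\[
\tfrac12|p_0+sw|^2+V(x)\leq\sup V,
\]
which fails for large $s$.
\end{proof}

\section{Short Times}

In this section, we prove the last case of Theorem \ref{rigidmore}. A short time has the same effect as a gentle potential in \cite{LeMc}, and the resulting inequality obeys a Liouville theorem.

\begin{thm}[A fourth order Liouville theorem]\label{liouville}
Let $n\geq2$. If $V$ is bounded above and $D^4V(x)(u,u,w,w)\geq0$ for all $x$ and all orthogonal $u,w$, then $V$ is quadratic.
\end{thm}

\begin{proof}
Fix $x_0$, and average $V(x_0+Ox)$ over orthogonal matrices $O$. The result is $v(|x|)$, with $v$ smooth and even, and it satisfies the same hypotheses. For orthonormal $u,w$, its second derivative in the direction $w$ at the point $ru$ is $v'(r)/r$. So the even function $v'(r)/r$ is convex. If it were not constant it would grow at least linearly, and $v$ would not be bounded above. Hence $v(r)=v(0)+\beta r^2$.

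It follows that $\Delta^2V(x_0)=0$, where $\Delta$ is now the Laplacian. So $V$ is biharmonic. Writing $|V|=2V_+-V$, we see that the mean of $|V|$ over $B_R(x_0)$ is $O(R^2)$. The interior estimate for biharmonic functions bounds $|D^3V(x_0)|$ by $CR^{-3}$ times this mean. Thus $D^3V=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidmore}, case (3)]
Put $\eps=T^2$. Then $Tc_T$ is the time one cost of the potential $\eps V$. For endpoints in a fixed ball, its paths of least action stay in a fixed larger ball. For small $\eps$ they are unique and smooth in $(x,y,\eps)$, by the contraction principle applied to $\ddot\gamma=-\eps\nabla V(\gamma)$. Hence, locally in $C^4$,
\[
Tc_T(x,y)=\tfrac12|x-y|^2-\eps\int_0^1V((1-t)x+ty)\,dt+O(\eps^2).
\]
By Lemma \ref{nearly}, the cross-curvature of $Tc_T$ at $(x,x)$ is
\[
\frac\eps{20}D^4V(x)(u,u,w,w)+o(\eps).
\]
This is the expression found by Lee \cite{Le} at degenerate maxima of $V$. Theorem \ref{liouville} now applies.
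\end{proof}

\section{Radially Symmetric Potentials at Large Times}

In this section, we prove Theorem \ref{examples}. Let $V$ be concave and radial, with
\[
V(x)=-\tfrac12|x|^2+a|x|^4+O(|x|^6)\qquad\text{as }x\to0.
\]
Write $V=-\frac12\psi(|x|)^2$, where $\psi(r)=r-ar^3+O(r^5)$ is smooth, odd, and positive for $r>0$.

\begin{defn}[Regular at infinity]
The potential is regular at infinity if $\tau(r)=\int_r^\infty ds/\psi(s)$ is finite, and if $r^{-2}$ and $\psi(r)^{-2}$, viewed as functions of $\tau$, extend smoothly to $\tau=0$.
\end{defn}

The number $\tau(r)$ is the time that a particle of zero energy needs to escape from radius $r$ to infinity. We will use it to compactify $\Real^n$. A long path of least action spends most of its time near the equilibrium at the origin, where a resonant term accumulates. The treatment of this passage is in the spirit of Shilnikov's boundary value problem \cite{Sh} and of the Birkhoff normal form.

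\begin{thm}[The quartic term decides the sign]\label{longtime}
Let $V$ be as above with $a>0$, and let $\Omega\subset\Real^n$ be bounded and open. For all large $T$, the cost $c_T$ satisfies \Azero, \Aone, \Atwo\ and \CCs\ on $\Omega\times\Omega$. If $V$ is regular at infinity, this holds with $\Omega=\Real^n$, and $c_T$ also has Loeper's property. If $a<0$, the same statements on smoothness hold, but the cross-curvature is negative for all $u,w\neq0$.
\end{thm}

\begin{proof}
\emph{Step 1: coordinates.} Put
\[
\Psi(x)=\int_0^{|x|}\psi(s)\,ds,\qquad\rho(r)=r\exp\int_0^r\Big(\frac1{\psi(s)}-\frac1s\Big)ds.
\]
Then $\rho'=\rho/\psi$ and $\rho=r+\frac a2r^3+O(r^5)$. The map $\xi=\phi(x)=\rho(|x|)x/|x|$ is a diffeomorphism onto a ball $\mathcal B$, possibly of infinite radius, and $D\phi\,\nabla\Psi=\phi$. With $\hat\xi=\xi/|\xi|$,
\[
G(\xi):=D\phi\,D\phi^T=\frac{\rho^2}{\psi^2}\,\hat\xi\otimes\hat\xi+\frac{\rho^2}{r^2}\,(I-\hat\xi\otimes\hat\xi).
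\]
Near the origin,
\[
\pi\cdot G(\xi)\pi=|\pi|^2+aQ(\xi,\pi)+O(|\xi|^4|\pi|^2),
\]
where
\[
Q(\xi,\pi)=|\xi|^2|\pi|^2+2(\xi\cdot\pi)^2.
\]
The substitution $p=-\nabla\Psi+D\phi^T\pi$ is canonical. It turns the Hamiltonian $\frac12|p|^2-\frac12|\nabla\Psi|^2$ into $-\xi\cdot\pi+\frac12\pi\cdot G\pi$, so Newton's equation becomes
\begin{equation}\label{ham}
\dot\xi=-\xi+G(\xi)\pi,\qquad\dot\pi=\pi-\tfrac12\nabla_\xi(\pi\cdot G(\xi)\pi).
\end{equation}

Suppose $V$ is regular at infinity. Then $\rho=\rho_\infty e^{-\tau}$, so $\mathcal B$ is bounded and $G$ is smooth up to $\partial\mathcal B$, where it vanishes. Extend $G$ to a smooth symmetric matrix field on $\Real^n$. Since $\dot\xi=-\xi$ on $\partial\mathcal B$, solutions which start in $\mathcal B$ remain there in forward time.

For bounded $\Omega$, choose instead a ball $\mathcal B'$ centered at $0$ with $\overline{\phi(\Omega)}\subset\mathcal B'$ and $\overline{\mathcal B'}\subset\mathcal B$, and extend $G$ from $\overline{\mathcal B'}$. In both cases the initial values of $\xi$ range over a bounded set. Below, all error terms are measured in $C^4$ on bounded sets, uniformly in $T$ and $t$.

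\smallskip\noindent\emph{Step 2: half of the path.} For $0\leq t\leq T/2$, put $\lambda=e^{2t-T}$ and
\[
\xi=e^{-t}X,\qquad\pi=2e^{t-T}P,\qquad Z=X-\lambda P.
\]
Define $N_t(X,P)=e^{2t}P\cdot(G(e^{-t}X)-I)P$, so that $N_t=aQ+O(e^{-2t})$. The system \eqref{ham} becomes
\[
\dot Z=e^{-T}(\nabla_PN_t+\lambda\nabla_XN_t),\qquad\dot P=-e^{-T}\nabla_XN_t.
\]
Let $Q_1,Q_2$ be the gradients of $Q$ in its two arguments. Since $X=Z+\lambda P$,
\[
(\dot Z,\dot P)=e^{-T}\big[a\,(Q_2,-Q_1)(Z,P)+O(e^{-2t}+e^{2t-T})\big].
\]
This vector field is $O(e^{-T})$. By Gronwall's inequality, its flow on $[0,T/2]$ is the identity up to $O(Te^{-T})$. The integral of $e^{-2t}+e^{2t-T}$ over this interval is at most $1$. Put $\eps=aTe^{-T}$, and write $\xi,P_0$ for the initial values of $X,P$. Integrating, we find at time $T/2$ that
\begin{equation}\label{half}
\begin{split}
Z&=\xi+\tfrac\eps2Q_2(\xi,P_0)+O(e^{-T}),\\
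P&=P_0-\tfrac\eps2Q_1(\xi,P_0)+O(e^{-T}).
\end{split}
\end{equation}
Moreover $|\xi(t)|\leq e^{-t}|Z(t)|+e^{t-T}|P(t)|\leq|\xi(0)|+o(1)$. So in the case of bounded $\Omega$ the solution stays in $\mathcal B'$. In both cases it is a true trajectory.

\smallskip\noindent\emph{Step 3: matching.} Take a second such solution, marked with tildes, starting from $\eta=\phi(y)$. The first solution followed by the time reversal of the second is a trajectory from $x$ to $y$ if, at time $T/2$, their positions agree and their velocities are opposite. Using $D\phi\,\nabla\Psi=\phi$, these conditions read
\[
X=\tilde X=G(e^{-T/2}X)(P+\tilde P).
\]
At that time $X=Z+P$, $\tilde X=\tilde Z+\tilde P$, and $G(e^{-T/2}X)=I+O(e^{-T})$. The conditions thus take the form $\tilde P=Z+O(e^{-T})$ and $P=\tilde Z+O(e^{-T})$. By \eqref{half}, they are a fixed point equation $(P_0,\tilde P_0)=(\eta,\xi)+O(\eps)$. For large $T$, the contraction principle gives a solution which is smooth in $(\xi,\eta)$ and equals $(\eta,\xi)+O(\eps)$ in $C^4$. Substitute it back into \eqref{half}. Since $Q_2(\eta,\xi)=Q_1(\xi,\eta)$ and $\eps^2=O(e^{-T})$,
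\begin{equation}\label{expansion}
P_0=\eta+\eps\,\nabla_\xi Q(\xi,\eta)+O(e^{-T}).
\end{equation}

\smallskip\noindent\emph{Step 4: the curvature.} As $V$ is concave, the action is strictly convex in the path. So the trajectory just constructed is the unique path of least action from $x$ to $y$. Hence $c_T$ is smooth, and
\[
-\nabla_xc_T=-\nabla\Psi(x)+2e^{-T}D\phi(x)^TP_0.
\]
In the coordinates $(\xi,\eta)$, the function $b=-\frac12e^T(c_T-\Psi(x))$ therefore satisfies $\nabla_\xi b=P_0$. The remainder in \eqref{expansion} is $O(\eps/T)$. By Lemma \ref{nearly}, the cross-curvature of $-b$ is
\[
6\eps\big(|u|^2|w|^2+2(u\cdot w)^2\big)+o(\eps)|u|^2|w|^2.
\]
For large $T$ and $u,w\neq0$ this has the sign of $a$, and so does the cross-curvature of $c_T$.

Finally, let $V$ be regular at infinity. The map $\eta\mapsto P_0$ is $C^2$-close to the identity on $\overline{\mathcal B}$, uniformly in $\xi$. It thus sends $\mathcal B$ onto a convex set, of which $\K_x$ is an affine image. For $a>0$, Theorem \ref{LMP} gives Loeper's property.
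\end{proof}

\begin{ex}[The sextic anharmonic oscillator]\label{sextic}
Consider the potential of Theorem \ref{examples}(1). Its second radial derivative is $-(1-12ar^2+30br^4)$, so it is concave when $5b\geq6a^2$. The function $u=r^{-2}$ satisfies
\[
\frac{du}{d\tau}=2\sqrt{u^2-2au+2b},\qquad\psi^{-2}=\frac{u^3}{u^2-2au+2b}.
\]
Both right sides are smooth at $u=0$, so $V$ is regular at infinity. Theorem \ref{longtime} now proves Theorem \ref{examples}(1).
\end{ex}

\begin{proof}[Proof of Theorem \ref{examples}(2)]
If $\int dr/g=\infty$, the flow is complete by Theorem \ref{basic}. Conditions \Azero\ and \Athreew\ then imply Loeper's property, and Theorem \ref{rigidmore}(1) shows that $V$ is quadratic.

Suppose that $\int dr/g<\infty$. Choose a positive non-decreasing function $\ell(\sigma)\to\infty$ such that $\kappa(\sigma)=\ell(\sigma)e^\sigma/g(e^\sigma)$ is integrable on $[0,\infty)$, and extend $\kappa$ by zero. Let $h_0$ be the convolution of $\kappa$ with $(N^2+\sigma^2)^{-1}$. It is positive, bounded and integrable, and $|h_0^{(j)}|\leq(j+1)!\,N^{-j}h_0$. Keeping only the part of the convolution over $[0,1]$ or over $[\sigma-1,\sigma]$, we get
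\begin{equation}\label{lower}
h_0(\sigma)\geq\frac{c_N}{1+\sigma^2},\qquad h_0(\sigma)\geq c_N\,\ell(\sigma-1)\frac{e^\sigma}{g(e^\sigma)}\qquad(\sigma\geq1),
\end{equation}
for some $c_N>0$. Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi(\sigma)=\sigma$ on $[1,\infty)$. Put
\[
h=\frac{h_0\circ\chi}{h_0(0)},\qquad U(r)=\tfrac12r^2\omega(\log r),\qquad\omega=h^{-2}.
\]
Then $U=r^2/2$ for $r\leq1$, and $U''=\omega+\frac32\omega'+\frac12\omega''$. Since $|\omega'|+|\omega''|\leq C\omega/N$, the function $U$ is convex once $N$ is large.

Let $\vartheta$ be a radial cutoff supported in the unit ball and equal to $1$ near the origin. For small $a>0$, the potential $V_0=-U(|x|)+a\vartheta|x|^4$ is concave. For $r\geq1$ it has $\psi=r/h(\sigma)$, with $\sigma=\log r$. So $\tau=\int_\sigma^\infty h$ is finite, and $d/d\tau=-h^{-1}d/d\sigma$. By \eqref{lower}, the $j$-th derivatives in $\tau$ of $r^{-2}=e^{-2\sigma}$ and of $\psi^{-2}=e^{-2\sigma}h^2$ are $O(e^{-2\sigma}\sigma^{2j})$, and hence tend to $0$. Thus $V_0$ is regular at infinity. Also $\psi/g\to0$, again by \eqref{lower}.

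The time $T$ cost of $\Lambda^2V_0$ is $\Lambda$ times the time $\Lambda T$ cost of $V_0$. By Theorem \ref{longtime}, it satisfies \Azero\ and \CCs\ everywhere when $\Lambda$ is large. Since $\psi/g\to0$, adding a constant to $\Lambda^2V_0$ gives a potential $V\geq-g(|x|)^2$.
\end{proof}

\begin{rem}
Let $V$ be as in Theorem \ref{longtime}, with $a>0$ and a complete flow. On each bounded set, $c_T$ is positively cross-curved for all large $T$. Yet by Theorem \ref{rigidmore}(1), there is no $T$ for which it satisfies \Athreew\ everywhere. The obstruction is therefore a global one.
\end{rem}

\section{Appendix: Paths of Least Action}

This appendix records the classical facts used above. See also \cite[Section 7]{LeMc} and \cite{Vi}.

\begin{thm}[Properties of the action]\label{basic}
Let $V$ be smooth and bounded above.
\begin{enumerate}
\item The cost $c=c_T$ is symmetric and locally Lipschitz. Paths of least action exist and solve $\ddot\gamma=-\nabla V(\gamma)$. They are bounded in $C^2$ when their endpoints are bounded. If $c(\cdot,y)$ is differentiable at $x$, each such path from $x$ to $y$ has initial velocity $-\nabla_xc(x,y)$.
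\item If $c$ is $C^2$, then $y\mapsto-\nabla_xc(x,y)$ is a diffeomorphism onto the open set $\K_x$. If the flow is complete, then $\K_x$ is closed. If both assumptions hold, then $\K_x=\Real^n$.
\item If $V\geq-g(|x|)^2$, where $g\geq1$ is non-decreasing and $\int^\infty dr/g=\infty$, then the flow is complete.
\item Suppose $V\geq-C(1+|x|^2)$ and $c$ is $C^1$. Then, with a new constant $C$, for every trajectory $\gamma$ and $|t|\leq2T$,
\begin{equation}\label{growth}
\begin{gathered}
-C\leq c(x,y)\leq C(1+|x|^2+|y|^2),\\
|\nabla c(x,y)|\leq C(1+|x|+|y|),\\
|\gamma(t)|+|\dot\gamma(t)|\leq C(1+|\gamma(0)|+|\dot\gamma(0)|).
\end{gathered}
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Comparison with a straight line bounds the action, and hence $\int|\dot\gamma|^2$. Existence follows by the direct method, and the $C^2$ bound follows from the equation. Adding $(1-t/T)(z-x)$ to a minimizer gives
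\[
c(z,y)\leq c(x,y)-\dot\gamma(0)\cdot(z-x)+C|z-x|^2
\]
on bounded sets. This proves (1).

For (2), differentiate the identity $Y_x(-\nabla_xc(x,y))=y$. If the flow is complete, the action of a trajectory is a continuous function of its initial velocity on all of $\Real^n$, so $\K_x$ is closed.

For (3), conservation of energy gives $|\dot\gamma|\leq C'g(|\gamma|)$, which prevents escape in finite time.

For (4), put $M=1+|x|+|y|$. The straight line gives the upper bound on $c$, so a minimizer has $\int|\dot\gamma|^2\leq CM^2$. Then $|\gamma|\leq CM$ throughout, and $|\dot\gamma|\leq CM$ at some time. By conservation of energy the latter holds at all times, which bounds $\nabla c$. The last estimate follows from $|\dot\gamma|^2\leq|\dot\gamma(0)|^2+C(1+|\gamma|^2)$ and Gronwall's inequality.
\end{proof}

\end{document}
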